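\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\SR}{\mathcal{SR}}
\newcommand{\bD}{\mathbf{D}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Cell}{Cell}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Toric orbifolds with torsion]{On the Integral Cohomology Ring of Toric Orbifolds with Torsion}
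\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the integral homology and the integral cohomology ring of every $2n$-dimensional toric orbifold $X$ in terms of its characteristic pair $(Q,\lambda)$. Bahri, Sarkar and Song did so under a gcd condition which excludes torsion; we impose no condition. The homology is that of a Koszul complex over an explicit commutative extension of the Stanley--Reisner ring. The cohomology ring is a quotient of the centralizer of one element in an algebra of difference operators. We also show that if $e$ annihilates the local groups of $X$, then $\kappa_n e^{\lfloor n/2\rfloor}$ annihilates the torsion of $H^*(X)$, where $\kappa_n$ depends only on $n$ and has no prime factor above $n/2$. The power of $e$ is optimal. Two families of examples are worked out.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
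The theorem of Danilov and Jurkiewicz \cite{Dan, Jur}, extended to toric manifolds in \cite{DJ}, reads the integral cohomology ring directly from combinatorial data: it is the Stanley--Reisner ring modulo $n$ linear forms. For a toric orbifold $X=X(Q,\lambda)$ this formula holds over $\Q$. Over $\Z$ it fails in two ways. The products acquire divisibility, as Kawasaki \cite{Ka} found for weighted projective spaces, and torsion appears in both even and odd degrees.

The first phenomenon is understood when $X$ is \emph{even}, meaning that $H^*(X)$ is torsion-free and vanishes in odd degrees. Bahri, Sarkar and Song \cite[Theorems 1.1 and 1.2]{BSS} proved that a gcd condition on the orders of local groups makes $X$ even. Building on \cite{BFR}, they then expressed $H^*(X)$, for projective $X$, as a quotient of a weighted Stanley--Reisner ring. Their condition was weakened in \cite{BNSS}, and related descriptions of the ring are given in \cite{Fr2, DKS, FSS}, always for even spaces. Less is known when torsion is present. Fischli \cite{Fis} and Jordan \cite{Jor} studied a spectral sequence converging to the groups. Their work, and that of Kuwata, Masuda and Zeng \cite{KMZ}, gives formulas in the lowest and highest few degrees. Franz \cite{Fr1, Fr3} computes the ring with any coefficients in which the orders of the local groups are invertible, and this removes the torsion in question. Our aim is a formula of Danilov--Jurkiewicz type that holds over $\Z$ for all toric orbifolds.

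Sections \ref{sec_orb} and \ref{sec_local} prepare the ground, using the following notation. Let $Q$ be a simple $n$-polytope with $m$ facets, and $\SR$ its Stanley--Reisner ring, with generators $x_1,\dots,x_m$ of degree $2$. Let $\lambda_i=(\lambda_{i1},\dots,\lambda_{in})\in\Z^n$ be the characteristic vectors. Fix a positive integer $e$ that annihilates the local group at every vertex of $Q$. Put $R=\Z[t_1^{\pm1},\dots,t_n^{\pm1}]$, in degree $0$, and write $t^v=t_1^{v_1}\cdots t_n^{v_n}$. We deform the usual linear forms $\sum_i\lambda_{ij}x_i$ to
\[
\theta_j=\sum_{i=1}^m c_{ij}x_i,\qquad
c_{ij}=t_1^{\lambda_{i1}}\cdots t_{j-1}^{\lambda_{i,j-1}}\,\frac{t_j^{\lambda_{ij}}-1}{t_j-1}\in R .
\]
Let $\Lambda$ be the exterior algebra on generators $\xi_1,\dots,\xi_n$ of degree $1$, and let $\partial_j=\partial/\partial\xi_j$. Since $\sum_jc_{ij}(t_j-1)=t^{\lambda_i}-1$, the operator
\begin{equation}\label{eq_D}
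D=\sum_{j=1}^n\big((t_j-1)\xi_j+\theta_j\partial_j\big)
\qquad\text{satisfies}\qquad D^2=\sum_{i=1}^m x_i(t^{\lambda_i}-1).
\end{equation}
Thus $D$ is a differential of degree $1$ on $\mc S\otimes\Lambda$, where
\[
\mc S=(\SR\otimes R)\big/\big\langle\, t_j^e-1,\ x_i(t^{\lambda_i}-1)\ \big|\ 1\le j\le n,\ 1\le i\le m\,\big\rangle .
\]
Our first result, proved in Section \ref{sec_hom}, gives all the homology groups.

\begin{theorem}\label{thm_groups}
For every toric orbifold $X(Q,\lambda)$ of dimension $2n$ and every $k$,
\[
H_{2n-k}\big(X(Q,\lambda);\Z\big)\;\cong\;H^k(\mc S\otimes\Lambda,\,D).
\]
\end{theorem}

The complex is free of finite rank in each degree. For a toric manifold we may take $e=1$; then $\mc S=\SR$, and we have the ordinary Koszul complex of the linear forms.

Section \ref{sec_ring} deals with the cup product. Let $\mc D$ be the ring of difference operators $\sum_v f_vt^v$ on $\Z^n$. Here the sum is finite, $f_v$ is a function $\Z^n/e\Z^n\to\Z$, and $t^v$ is translation by $v$. Let $\mc B$ be the ring generated by elements $\epsilon_i,\eta_i,x_i$ of degrees $0,1,2$, for $1\le i\le m$. Generators with different indices commute in the graded sense, and
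\begin{equation}\label{eq_B}
\epsilon_i^2=\epsilon_i,\qquad \eta_i\epsilon_i=\eta_i,\qquad \epsilon_ix_i=x_i\epsilon_i=x_i,\qquad \epsilon_i\eta_i=\eta_ix_i=0 .
\end{equation}
We also impose the Stanley--Reisner relations on the $\epsilon_i$. In the graded tensor product $\mc A=\mc B\otimes\mc D\otimes\End(\Lambda)$, with graded commutator $[\ ,\ ]$, put $\bD=D+\sum_i\eta_i$.

\begin{theorem}\label{thm_ring}
For every toric orbifold $X(Q,\lambda)$ there is an isomorphism of graded rings
\[
H^*\big(X(Q,\lambda);\Z\big)\;\cong\;\mc Z/\mc I,
\]
where $\mc Z=\{a\in\mc A\mid[\bD,a]=0\}$ and $\mc I=\mc Z\cap[\bD,\mc A]$.
\end{theorem}

Modulo torsion, the ring is cut out of the rational Danilov--Jurkiewicz ring by an integrality condition; see Corollary \ref{cor_free}. In Section \ref{sec_tors} we measure how far a toric orbifold can be from even.

\begin{theorem}\label{thm_torsion}
Let $h=\lfloor n/2\rfloor$. There is a positive integer $\kappa_n$, with no prime factor greater than $h$, for which the following hold.
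\begin{enumerate}
\item If $e$ annihilates the local groups of a $2n$-dimensional toric orbifold $X$, then both $e^n$ and $\kappa_ne^{h}$ annihilate the torsion of $H^*(X;\Z)$.
\item For all $n,e\geq2$ there is such an $X$ whose cohomology contains an element of order $e^h$.
\end{enumerate}
\end{theorem}

So $e^h$ is the exact bound whenever $e$ has no prime factor at most $h$. The bound is independent of $Q$, whereas the exact sequences of a retraction sequence contribute a factor for each vertex. All three theorems apply equally to compact simplicial toric varieties, and Theorem \ref{thm_ring} also applies to non-compact ones.

The singularities are handled by one observation. Multiplication by $e$ identifies the fundamental group of a torus orbit with a subgroup of finite index in the quotient of $\Z^n$ by the relevant vectors $\lambda_i$. The group ring of that quotient is a complete intersection with preferred equations, so Tate's resolution \cite{Ta} applies to all orbits compatibly. The other ingredients are known. The operator $D$ is a Koszul matrix factorization, whose endomorphism algebra is studied in \cite{Dy}. A Clifford deformation of the Koszul complex gives the product in the smooth case \cite{Fr3}. A different integral model for diagrams of tori, based on binomial rings, appears in \cite{GZ}. Section \ref{sec_tors} uses Ishida's complex \cite[Section 3.2]{Oda}, and the power maps of the torus as in \cite{To}.

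Some questions remain. We have not decided whether $\kappa_n$ can be replaced by $1$ for $n\ge4$. Theorem \ref{thm_ring} presents the ring as a subquotient, and does not provide a minimal set of generators. Finally, our method needs linearly independent vectors $\lambda_i$ on each cone, so it does not cover non-simplicial fans.

\section{Toric orbifolds and cubical cochains}\label{sec_orb}
In this section we fix notation, and reduce the cohomology of a toric orbifold to the cochains of its orbits. Coefficients are integral, and singular chains are normalized.

\subsection{Toric orbifolds}
Let $K$ be a simplicial complex on $\{1,\dots,m\}$, with $\varnothing\in K$. Let $\lambda_1,\dots,\lambda_m\in N=\Z^n$ be such that $\{\lambda_i\}_{i\in\sigma}$ is linearly independent for each $\sigma\in K$. We write
\[
L_\sigma=\sum_{i\in\sigma}\Z\lambda_i,\qquad N_\sigma=N\cap(L_\sigma\otimes\R),\qquad G_\sigma=N_\sigma/L_\sigma .
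\]
The $G_\sigma$ are the \emph{local groups}, and $G_\rho\subset G_\sigma$ for $\rho\subset\sigma$. Throughout, $e$ is a positive integer with
\begin{equation}\label{eq_e}
eN_\sigma\subset L_\sigma\quad\text{for all }\sigma\in K .
\end{equation}
Let $T=N\otimes\R/\Z$, with quotient tori $O_\sigma=(N/N_\sigma)\otimes\R/\Z$. Let $M_\sigma$ be the annihilator of $L_\sigma$ in $M=\Hom(N,\Z)$. Then $H^q(O_\sigma)=\Lambda^qM_\sigma$.

Consider the cubical complex and its contractible subcomplexes
\[
Q_K=\{y\in[0,1]^m\mid \supp y\in K\},\qquad E_\sigma=\{y\in Q_K\mid y_i=1\text{ for }i\in\sigma\}.
\]
The space $X=X(K,\lambda)$ is the quotient of $T\times Q_K$ in which $T\times\{y\}$ is collapsed to $O_\sigma$, where $\sigma=\{i\mid y_i=1\}$. If $K$ is dual to a simple polytope $Q$, then $Q_K$ is the cubical subdivision of $Q$ \cite[Section 4.2]{BP}, and $X$ is the toric orbifold $X(Q,\lambda)$. If $(K,\lambda)$ comes from a simplicial fan, then $X$ is a deformation retract of the toric variety, and is homeomorphic to it when the fan is complete \cite[Theorem 1.1]{Fr2}.

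We call $(K,\lambda)$ \emph{complete} if $K$ is a PL sphere of dimension $n-1$. This covers toric orbifolds and compact simplicial toric varieties. We prove Theorem \ref{thm_ring} for all pairs, and Theorems \ref{thm_groups} and \ref{thm_torsion}(1) for complete pairs.

\subsection{Systems of complexes}
The cells of $Q_K$ are the cubes $\square_{\sigma,\tau}=\{y\in E_\sigma\mid\supp y\subset\tau\}$, for $\sigma\subset\tau\in K$. The simplicial cochain algebra of $[0,1]$ is generated by the indicator $\epsilon$ of the vertex $1$ and its coboundary $\eta$, with $\epsilon^2=\epsilon$, $\eta\epsilon=\eta$ and $\epsilon\eta=0$. The cellular cochain algebra of $Q_K$ is the $m$-fold tensor power of this algebra, modulo $\prod_{i\in\sigma}\epsilon_i$ for $\sigma\notin K$. Its differential is $\delta=[\sum_i\eta_i,\,\cdot\,]$, and the basis dual to the cubes is
\[
\gamma_{\sigma,\tau}=\prod_{i\in\sigma}\epsilon_i\prod_{i\in\tau\setminus\sigma}\eta_i\prod_{i\notin\tau}(1-\epsilon_i).
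\]

\begin{definition}
A \emph{system} $A$ consists of cochain complexes $A_\sigma$, for $\sigma\in K$, and transitive restriction maps $A_\sigma\to A_\rho$, for $\rho\subset\sigma$. Its \emph{total complex} is
\[
\Tot A=\bigoplus_{\sigma\subset\tau\in K}\gamma_{\sigma,\tau}\otimes A_\sigma,\qquad d(\gamma\otimes a)=\delta\gamma\otimes a+(-1)^{\deg\gamma}\gamma\otimes da,
\]
where coefficients are restricted as necessary.
\end{definition}

This makes sense because $\delta\gamma_{\sigma,\tau}$ involves only cubes whose first index lies in $\sigma$. The same holds for products with $\gamma_{\sigma,\tau}$. Hence $\Tot$ takes systems of differential graded algebras and bimodules to differential graded algebras and bimodules. Filtering by the dimension of the cubes shows that it preserves quasi-isomorphisms.

\begin{lemma}\label{lem_tot}
There is a ring isomorphism $H^*(X)\cong H^*(\Tot C^*(O_\bullet))$.
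\end{lemma}
\begin{proof}
The maps $E_\sigma\times O_\sigma\to X$ and the shuffle map give compatible chain maps $C_*^{\rm cell}(E_\sigma)\otimes C_*(O_\sigma)\to C_*(X)$. They are maps of coalgebras, since the shuffle map is one \cite[(17.6)]{EM}. Their duals form a map of algebras $C^*(X)\to\Tot C^*(O_\bullet)$. Filter $X$ by the preimages of the skeleta of $Q_K$. On the associated graded complexes we obtain the Eilenberg--Zilber equivalences of the pairs $(\square_{\sigma,\tau},\partial\square_{\sigma,\tau})\times O_\sigma$. So the map is a quasi-isomorphism.
\end{proof}

Let $\Z_\rho$ be the system equal to $\Z$ at the faces containing $\rho$, with identity restrictions, and to $0$ elsewhere. We call $A$ \emph{elementary} if in each degree it is a direct sum of such systems. Since $\Tot\Z_\rho$ is the cochain complex of the contractible space $E_\rho$,
\begin{equation}\label{eq_elem}
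\varprojlim A\longrightarrow\Tot A\quad\text{is a quasi-isomorphism for elementary }A .
\end{equation}
For example, the polynomial rings $\Z[\sigma]=\Z[x_i\mid i\in\sigma]$ form an elementary system, in which restriction sets variables to zero. Its limit is $\SR$. Its total complex is the ring $\mc B$, because the relations \eqref{eq_B} for one index leave the basis $1-\epsilon_i,\eta_i,\epsilon_i,x_i,x_i^2,\dots$.

If $(K,\lambda)$ is complete, the $E_\sigma$ are the cells of a regular CW complex, with $\dim E_\sigma=n-|\sigma|$. They may be oriented so that the incidence number of $E_\sigma$ in $E_{\sigma\setminus i}$ is $[\sigma:i]=(-1)^{|\{j\in\sigma\mid j<i\}|}$. We write
\[
\Cell A=\bigoplus_{\sigma\in K}A_\sigma[|\sigma|-n]
\]
for the corresponding cellular cochain complex. Evaluation on the fundamental chains of the cells is a natural map $\Tot A\to\Cell A$. It is a quasi-isomorphism, as we see by filtering by $|\sigma|$: the cubes with first index $\sigma$ are the cells of the pair $(E_\sigma,\partial E_\sigma)$.

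\section{Koszul complexes for the torus orbits}\label{sec_local}
We now replace the singular cochains of the orbits by small complexes, naturally in $\sigma$. The ring $R$ acts on functions on $N$ by $(t^vf)(w)=f(w+v)$. Let $F_\sigma$ be the ring of functions $N/(eN+L_\sigma)\to\Z$, and put
\[
V_\sigma=F_\sigma\otimes\Z[\sigma]\otimes\Lambda\ \subset\ \Omega_\sigma=\operatorname{Map}(N/L_\sigma,\Z)\otimes\Z[\sigma]\otimes\Lambda .
\]
We let $x_i$ act as zero for $i\notin\sigma$. By \eqref{eq_D}, $D$ makes $V$ and $\Omega$ into systems. Their restriction maps include functions and set variables to zero.

\begin{lemma}\label{lem_tate}
The inclusion of constants $\Z\to\Omega_\sigma$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
We use the following result of Tate \cite[Theorem 4]{Ta}. Let $(a_i)$ and $(b_j)$ be regular sequences in a Noetherian ring $R$, with $a_i=\sum_jc_{ij}b_j$. Adjoin to $R/\langle a_i\rangle$ exterior variables $T_j$ with $dT_j=b_j$, and divided power variables $S_i$ with $dS_i=\sum_jc_{ij}T_j$. The result is a resolution of $R/\langle b_j\rangle$.

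Take $b_j=t_j-1$, and $a_i=t^{\lambda_i}-1$ for $i\in\sigma$. The sequence $(a_i)$ is regular, because each $\lambda_i$ has infinite order modulo the preceding ones. We obtain a resolution of $\Z$ by free modules over $\Z[N/L_\sigma]$, hence by free abelian groups. Its $\Z$-dual is therefore quasi-isomorphic to $\Z$. This dual is $\Omega_\sigma$, since the transposes of $\partial/\partial T_j$, $T_j$ and $\partial/\partial S_i$ are $\xi_j$, $\partial_j$ and $x_i$.
\end{proof}

Let $\Pi_\sigma=N/N_\sigma$ be the fundamental group of $O_\sigma$. By \eqref{eq_e}, the map
\[
\Pi_\sigma\longrightarrow N/L_\sigma,\qquad v\longmapsto ev,
\]
is well defined. It is injective, because $ev\in L_\sigma$ implies $v\in N_\sigma$. We let $v\in\Pi_\sigma$ act on $\Omega_\sigma$ by $t^{ev}$, and form the cochains of $O_\sigma$ with these local coefficients:
\[
\mc M_\sigma=\Hom_{\Pi_\sigma}\big(C_*(\Pi_\sigma\otimes\R),\,\Omega_\sigma\big).
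\]
The projections $\Pi_\rho\otimes\R\to\Pi_\sigma\otimes\R$ and the restrictions $\Omega_\sigma\to\Omega_\rho$ are $N$-equivariant, so $\mc M$ is a system.

\begin{proposition}\label{prop_local}
The natural inclusions $C^*(O_\bullet)\to\mc M\leftarrow V$ are quasi-isomorphisms of systems. In particular, $H^*(X)\cong H^*(\Tot V)$ as graded groups.
\end{proposition}
\begin{proof}
The complex $\mc M_\sigma$ comes from a first quadrant double complex, and $C_*(\Pi_\sigma\otimes\R)$ is a free resolution of $\Z$ over $\Pi_\sigma$. The first map is thus a quasi-isomorphism by Lemma \ref{lem_tate}. Since $\Pi_\sigma$ acts freely on $N/L_\sigma$, each term of $\Omega_\sigma$ is a coinduced module and has no higher group cohomology. The invariants form $V_\sigma$, so the second map is a quasi-isomorphism too. Now apply Lemma \ref{lem_tot}.
\end{proof}

\section{Integral homology of toric orbifolds}\label{sec_hom}
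In this section $(K,\lambda)$ is complete. For a graded $\mc S$-module $C$ we write $\mc K(C)=(C\otimes\Lambda,D)$; thus $V_\sigma=\mc K(F_\sigma\otimes\Z[\sigma])$. For a bounded complex of such modules, $\mc K(C)$ denotes the total complex. The functor $\mc K$ is exact, and preserves quasi-isomorphisms of bounded complexes. We remove the cubical variables from $\Tot V$ by an argument modelled on Hochster's calculation of the local cohomology of a Stanley--Reisner ring.

\begin{proposition}\label{prop_dual}
A chain of $\SR$-linear quasi-isomorphisms connects $\Tot V$ with the dual complex $\Hom(\mc K(\mc S)^{2n-*},\Z)$.
\end{proposition}
\begin{proof}
We have $\Tot V\simeq\Cell V=\mc K(C)$, where $C$ is the complex of $\mc S$-modules with $F_\sigma\otimes\Z[\sigma]$ in position $n-|\sigma|$. Write $x_\rho=\prod_{i\in\rho}x_i$. The tensor product of $C$ with the extended \v{C}ech complex of $x_1,\dots,x_m$ is
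\[
\check C=\bigoplus_{\rho\subset\sigma\in K}\check C_{\rho,\sigma},\qquad \check C_{\rho,\sigma}=F_\sigma\otimes\Z[\sigma][x_\rho^{-1}]\quad\text{in position }n-|\sigma|+|\rho| .
\]
The kernel of the projection $\check C\to C$ has a finite filtration whose quotients are the $\check C_{\rho,\sigma}$ with $\rho\neq\varnothing$. The cohomology of $\mc K(\check C_{\rho,\sigma})$ is $H^*(V_\sigma)[x_\rho^{-1}]$. This is zero, because $H^*(V_\sigma)\cong H^*(O_\sigma)$ vanishes in high degrees. Hence $\mc K(\check C)\to\mc K(C)$ is a quasi-isomorphism.

Next we calculate $\check C$. The ring $\mc S$ is the direct sum of the groups $\Z[N/(eN+L_{\supp b})]\,x^b$, over the vectors $b\geq0$ with $\supp b\in K$. Its graded $\Z$-dual is
\[
\mc S^\vee=\bigoplus_{a\le0,\ \supp a\in K}F_{\supp a}\,x^a ,
\]
where $x_i$ raises $a_i$ if $a_i<0$, and acts as zero if $a_i=0$. For each $\sigma$ we have an $\mc S$-linear map $\check C_{\sigma,\sigma}\to\mc S^\vee$, sending $fx^a$ to $fx^a$ if $a\le0$, and to zero otherwise. The differential takes $\check C_{\sigma\setminus i,\sigma}$ to $\check C_{\sigma,\sigma}\oplus\check C_{\sigma\setminus i,\sigma\setminus i}$. Each of its two components is the obvious map, multiplied by $[\sigma:i]$ and by a sign depending only on $|\sigma|$. The two obvious maps have the same composite to $\mc S^\vee$. After multiplying our maps by suitable signs depending only on $|\sigma|$, we therefore obtain a chain map
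\begin{equation}\label{eq_res}
\check C\longrightarrow\mc S^\vee[-n].
\end{equation}

We check that \eqref{eq_res} is a quasi-isomorphism in each multidegree $a\in\Z^m$. Let $a_-=\{i\mid a_i<0\}$. In this multidegree, $\check C$ has one copy of $F_\sigma$ for each pair with $\supp a\subset\sigma$ and $a_-\subset\rho\subset\sigma$. For fixed $\sigma$, these copies form an acyclic complex under the \v{C}ech differential, unless $\sigma=a_-$. That case occurs exactly when $a\le0$ and $\supp a\in K$. It leaves one copy of $F_{\supp a}$ in position $n$, which maps isomorphically to the corresponding summand of $\mc S^\vee$.

Finally, pair $\alpha,\beta\in\Lambda$ by the coefficient of $\xi_1\cdots\xi_n$ in $\bar\alpha\beta$, where the bar reverses the order of factors. This pairing is perfect, and all $\xi_j$ and $\partial_j$ are self-adjoint for it. So $\mc K(\mc S^\vee)^{k-n}$ is dual to $\mc K(\mc S)^{2n-k}$, compatibly with $D$ and the $x_i$.
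\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_groups}]
The chain complex $\mc K(\mc S)^{2n-*}$ is free of finite rank in each degree. By Propositions \ref{prop_local} and \ref{prop_dual}, its dual has cohomology $H^*(X)$. The universal coefficient theorem shows that its homology is isomorphic to $H_*(X)$.
\end{proof}

\section{Cohomology ring of toric orbifolds}\label{sec_ring}
To obtain products, we replace $V_\sigma$ by an algebra of operators on $\Omega_\sigma$.

\subsection{Periodic difference operators}
Let $\mc D_\sigma=F_\sigma\otimes R$ be the subring of $\mc D$ consisting of the operators with coefficients in $F_\sigma$, and put
\[
\mc E_\sigma=\Z[\sigma]\otimes\mc D_\sigma\otimes\End(\Lambda).
\]
This algebra contains $D$, and $D^2=\sum_{i\in\sigma}x_i(t^{\lambda_i}-1)$ is central in it. Hence $\mc E$ is a system of differential graded algebras, with differential $[D,\,\cdot\,]$. The complex $\Omega_\sigma$ is a differential graded module over $\mc E_\sigma$. The action commutes with $\Pi_\sigma$, because the coefficients are $e$-periodic.

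\begin{lemma}\label{lem_eval}
The map $\mc E_\sigma\to V_\sigma$, $a\mapsto a(1)$, is a quasi-isomorphism.
\end{lemma}
\begin{proof}
It is a chain map, since $D(1)=0$. Let $\mc P$ be the subalgebra generated by $R$ and the $\partial_j$. We have $[D,\partial_j]=t_j-1$, so $\mc P$ is the Koszul resolution of $\Z$ over $R$, placed in degrees $-n,\dots,0$. Regard the elements of $V_\sigma$ as multiplication operators. The product then identifies $V_\sigma\otimes\mc P$ with $\mc E_\sigma$ as a graded group, and our map is induced by the augmentation $\mc P\to\Z$.

For $v\in V_\sigma^s$, the element $[D,v]$ has degree $s+1$, so it lies in $V_\sigma^{\geq s+1}\otimes\mc P$. Therefore the subgroups $V_\sigma^{\geq s}\otimes\mc P$ are subcomplexes, and only the differential of $\mc P$ survives on their successive quotients. The filtration is finite in each degree, and each map $V_\sigma^s\otimes\mc P\to V_\sigma^s$ is a quasi-isomorphism.
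\end{proof}

\begin{lemma}\label{lem_central}
The centralizer of $\bD^2$ in $\mc A$ is $\Tot\mc E$, and the differential of $\Tot\mc E$ is $[\bD,\,\cdot\,]$.
\end{lemma}
\begin{proof}
The $x_i$ are central in $\mc A$, while $\sum_i\eta_i$ has square zero and anticommutes with $D$. So $\bD^2=D^2$. Since $\mc B=\Tot\Z[\bullet]$, an element of $\mc A$ is a sum of terms $\gamma_{\sigma,\tau}\otimes a$ with $a\in\Z[\sigma]\otimes\mc D\otimes\End(\Lambda)$. The commutator with $D^2$ preserves this decomposition.

Over $\C$, write $a=\sum_\chi\chi a_\chi$, where $\chi$ runs over the characters of $N/eN$ and $a_\chi$ has constant coefficients. Then
\[
[D^2,a]=\sum_\chi\chi\cdot\Big(\sum_{i\in\sigma}\big(\chi(\lambda_i)-1\big)x_it^{\lambda_i}\Big)a_\chi .
\]
Each $a_\chi$ is a matrix over the integral domain $\C\otimes\Z[\sigma]\otimes R$. So the commutator vanishes exactly when $a_\chi=0$ for all $\chi$ that are nontrivial on $L_\sigma$, that is, when $a\in\mc E_\sigma$. The second assertion follows from $\delta=[\sum_i\eta_i,\,\cdot\,]$.
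\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ring}]
We have $[\bD,[\bD,a]]=[\bD^2,a]$. By Lemma \ref{lem_central}, $\mc Z$ and $\mc I$ are therefore the cocycles and coboundaries of $\Tot\mc E$.

The algebra $\mc E_\sigma$ acts on $\mc M_\sigma$ from the left through the coefficients, and $C^*(O_\sigma)$ acts from the right by the cup product. These actions commute with each other and with restriction. Hence $\Tot\mc M$ is a differential graded bimodule over $\Tot\mc E$ and $\Tot C^*(O_\bullet)$. Let $\mathbf 1\in H^0(\Tot\mc M)$ be the class of the constant cochain $1$. By Lemma \ref{lem_tot}, Proposition \ref{prop_local} and Lemma \ref{lem_eval}, the maps
\[
\mc Z/\mc I\xrightarrow{\ a\mapsto a\mathbf 1\ }H^*(\Tot\mc M)\xleftarrow{\ b\mapsto\mathbf 1b\ }H^*(X)
\]
are bijective. Define $\phi$ by $a\mathbf 1=\mathbf 1\phi(a)$. Then $aa'\mathbf 1=a\mathbf 1\phi(a')=\mathbf 1\phi(a)\phi(a')$, so $\phi$ is a ring isomorphism.
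\end{proof}

\subsection{An integrality condition}
Suppose that $(K,\lambda)$ is complete. Let $\mc J\subset\SR$ be the ideal generated by the linear forms $\sum_i\lambda_{ij}x_i$, and put $\mc H=(\SR/\mc J)\otimes\Q$. Let $\mc L\subset\mc H$ be the image of the cocycles of $\mc S\otimes\Lambda$ under $t_j\mapsto1$, $\xi_j\mapsto0$.

We write $\overline V_\sigma=\Z[\sigma]\otimes\Lambda$ for the subcomplex of $V_\sigma$ given by constant functions. It is an elementary system, whose limit is the ordinary Koszul complex $\mc K(\SR)$. We also note that
\begin{equation}\label{eq_htpy}
D\partial_j+\partial_jD=t_j-1 ,
\end{equation}
so $N/eN$ acts trivially on the cohomology of $\mc K(\mc S)$ and of $\Tot V$.

\begin{corollary}\label{cor_free}
The ring $H^*(X)/\mathrm{torsion}$ is isomorphic to $\{f\in\mc H\mid f\mc L\subset\mc L\}$.
\end{corollary}
\begin{proof}
By \eqref{eq_htpy}, the projection $\mc K(\mc S)\to\mc K(\SR)$ to the coinvariants and the inclusion $\Tot\overline V\to\Tot V$ of the invariants are rational quasi-isomorphisms. The ring $\SR\otimes\Q$ is Cohen--Macaulay \cite{Re}, and the linear forms are a system of parameters. So $\mc K(\SR)\otimes\Q$ has cohomology $\mc H$. It follows that $\mc L$ is $H^*(\mc K(\mc S))$ modulo torsion. It also follows, by \eqref{eq_elem}, that $\SR\to\mc Z$ induces a ring isomorphism $\mc H\cong H^*(X;\Q)$.

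Proposition \ref{prop_dual} now gives an $\SR$-linear isomorphism from $H^*(X)/\mathrm{torsion}$ to $\Hom(\mc L^{2n-*},\Z)$. Let $\int\colon\mc L^{2n}\to\Z$ be the image of $1$; it is an isomorphism. By linearity, the integral classes in $\mc H$ form the lattice dual to $\mc L$ for the pairing $\int fg$. If $f\mc L\subset\mc L$, then $f$ lies in this dual lattice. Conversely, let $f$ be integral and $g\in\mc L$. Then $\int f'fg\in\Z$ for all integral $f'$, because $f'f$ is integral. Hence $fg\in\mc L$.
\end{proof}

\section{The exponent of the torsion}\label{sec_tors}
In this section $(K,\lambda)$ is complete. Let $W_q\subset H^k(X)$ be the image of $H^k(\Tot\tau_{\le q}C^*(O_\bullet))$, where $\tau_{\le q}$ is the canonical truncation. By Proposition \ref{prop_local}, we may use $V$ in place of $C^*(O_\bullet)$. This is the filtration of the spectral sequence of \cite{Fis, Jor}, whose second page is
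\[
E_2^{i,q}=H^i(\Cell\Lambda^qM_\bullet).
\]
The complex $\Cell\Lambda^qM_\bullet$ is free and lies in degrees $q,\dots,n$. So $E_2^{i,q}=0$ unless $q\le i\le n$, while $E_2^{q,q}$ is torsion-free and receives no differential. Consequently $H^k(X)/W_s$ is torsion-free for $s=\lfloor(k-1)/2\rfloor$.

Give each $x_i$ and each $\xi_j$ \emph{weight} $1$. The part $\overline V^{(w)}$ of $\overline V$ of weight $w$ is an elementary system of subcomplexes, lying in degrees $w,\dots,2w$. By \eqref{eq_elem},
\begin{equation}\label{eq_van}
H^k\big(\Tot\overline V^{(w)}\big)=0\qquad\text{for }k>2w .
\end{equation}

\begin{lemma}\label{lem_norm}
For $s=\lfloor(k-1)/2\rfloor$ we have $e^nW_s=0$. Thus $W_s$ is the torsion subgroup of $H^k(X)$.
\end{lemma}
\begin{proof}
The operator $\nu=\sum_{v\in N/eN}t^v$ maps $\tau_{\le s}V$ into $\bigoplus_{w\le s}\overline V^{(w)}$. So it annihilates $W_s$, by \eqref{eq_van}. On the other hand it acts on $H^k(\Tot V)$ as $e^n$, by \eqref{eq_htpy}.
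\end{proof}

\begin{proposition}\label{prop_weights}
For $i>q$, the group $E_2^{i,q}$ is annihilated by $e^{\min(q,\,n-q)}$.
\end{proposition}
\begin{proof}
Identify $\Lambda$ with the exterior algebra of $M$. On $\overline V$ we then have $D=\sum_ix_i\iota_{\lambda_i}$, where $\iota$ denotes contraction. Let $B_\sigma$ be the image of $D\colon M\to\bigoplus_{i\in\sigma}\Z x_i$. It is the sublattice $\Hom(N_\sigma,\Z)$ of $\Hom(L_\sigma,\Z)$, so it contains $ex_i$ for $i\in\sigma$. The subsystem $U_\sigma=\Sym(B_\sigma)\otimes\Lambda$ therefore satisfies
\begin{equation}\label{eq_sandwich}
e^w\,\overline V^{(w)}\subset U^{(w)}\subset\overline V^{(w)} .
\end{equation}
The sequence $0\to M_\sigma\to M\to B_\sigma\to0$ splits. By exactness of the Koszul complex of $B_\sigma$, the cokernel of $\Lambda^wM_\sigma[-w]\to U_\sigma^{(w)}$ is a contractible complex of free groups. Hence
\begin{equation}\label{eq_U}
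H^k(\Tot U^{(w)})\cong E_2^{k-w,w}.
\end{equation}
By \eqref{eq_sandwich}, multiplication by $e^q$ on $E_2^{i,q}$ factors through $H^{i+q}(\Tot\overline V^{(q)})$, which vanishes by \eqref{eq_van}. So $e^q$ annihilates $E_2^{i,q}$.

Now let $c=n-q$, and consider Ishida's complex in the form
\[
Y_\sigma=\bigoplus_{\rho\subset\sigma}|G_\rho|\,x_\rho\otimes\Lambda^{c-|\rho|}M_\rho\ \subset\ \overline V_\sigma^{(c)} .
\]
Let $\rho'=\rho\sqcup\{j\}\in K$. The class of $\lambda_j$ in $N/N_\rho$ is $|G_{\rho'}|/|G_\rho|$ times a primitive vector $v$. Thus $Y$ is an elementary system of subcomplexes, and the components of its differential are the surjections $\iota_v\colon\Lambda^{c-|\rho|}M_\rho\to\Lambda^{c-|\rho'|}M_{\rho'}$.

For $\rho=\{j_1<\dots<j_r\}$, the form $\omega_\rho=|G_\rho|^{-1}\iota_{\lambda_{j_1}}\cdots\iota_{\lambda_{j_r}}(\xi_1\cdots\xi_n)$ generates $\Lambda^{n-r}M_\rho$, and $\iota_v\omega_\rho=[\rho':j]\,\omega_{\rho'}$. Contraction into $\omega_\rho$ gives isomorphisms $\Lambda^q(N/N_\rho)\cong\Lambda^{c-r}M_\rho$. Up to a shift and an overall sign, they identify the dual of $\Cell\Lambda^qM_\bullet$ with $\varprojlim Y$. Since $E_2^{i,q}$ is finite, by \eqref{eq_elem} and the universal coefficient theorem it suffices to show that $e^c$ annihilates the torsion of $H^*(\Tot Y)$.

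For any system $A$ of groups we have
\begin{equation}\label{eq_inj}
\Hom(A,\Z_\rho)=\Hom(A_\rho,\Z).
\end{equation}
The cokernel of $\Lambda^cM_\bullet[-c]\to U^{(c)}$ is free and contractible at each face. So the restriction map of complexes $\Hom(U^{(c)},Y)\to\Hom(\Lambda^cM_\bullet[-c],Y)$ is surjective with acyclic kernel. In particular, the inclusion $\Lambda^cM_\bullet[-c]\to Y$ extends to a chain map of systems $g\colon U^{(c)}\to Y$. By \eqref{eq_sandwich}, we may define an endomorphism of $Y$ by $\varphi(y)=g(e^cy)-e^cy$.

We claim that $\varphi=0$ in degree $c+r$, by induction on $r\geq0$. By \eqref{eq_inj}, it is enough to check this at the faces $\rho$ with $|\rho|=r$. At $\rho=\varnothing$, the map $g$ is the identity of $\Lambda^cM$. For $r>0$, the differential $Y_\rho^{c+r-1}\to Y_\rho^{c+r}$ is surjective, so the claim follows from the previous degree.

Hence multiplication by $e^c$ on $H^k(\Tot Y)$ factors through $E_2^{k-c,c}$, by \eqref{eq_U}. The latter group is torsion-free for $k\le2c$. For $k>2c$ we have $H^k(\Tot Y)=0$, by \eqref{eq_elem}. So $e^c$ annihilates the torsion in every degree.
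\end{proof}

For a prime $p$, let $\alpha_p$ be the least $p$-adic valuation of
\[
\Delta(l)=(l-1)(l^2-1)\cdots(l^{h-1}-1),
\]
taken over the integers $l\geq2$ prime to $p$. An empty product is $1$. If $p>h$, a primitive root modulo $p$ shows that $\alpha_p=0$. We define $\kappa_n=\prod_pp^{\alpha_p}$.

\begin{proof}[Proof of Theorem \ref{thm_torsion}(1)]
The bound $e^n$ is Lemma \ref{lem_norm}. Fix $k$, and let $s=\lfloor(k-1)/2\rfloor$. By Proposition \ref{prop_weights}, $e^h$ annihilates $W_q/W_{q-1}$ for $q\le s$. Moreover these quotients vanish outside the interval
\[
I=\{q\mid\max(1,k-n)\le q\le s\},
\]
which has at most $h$ elements. We may assume that $I$ is nonempty.

Fix a prime $p$, and choose $l$ realizing $\alpha_p$. The $l$-th power maps of the tori $O_\sigma$ induce an endomorphism $\psi$ of $H^k(X)$, which acts on $W_q/W_{q-1}$ as $l^q$. For $q\in I$, put $P_q(z)=\prod_{r\in I\setminus\{q\}}(z-l^r)$. The factors of $P_q(\psi)$ with $r>q$ carry $W_s$ into $W_q$. Then $e^h$ carries $W_q$ into $W_{q-1}$, which is annihilated by the factors with $r<q$. So $e^hP_q(\psi)W_s=0$.

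Lagrange interpolation gives $1=\sum_{q\in I}P_q(z)/P_q(l^q)$. Up to sign and a power of $l$, the number $P_q(l^q)$ is $\prod_{d=1}^a(l^d-1)\prod_{d=1}^b(l^d-1)$ with $a+b\le h-1$. This product divides $\Delta(l)$, since Gaussian binomial coefficients are integers. Hence $p^{\alpha_p}e^h$ annihilates the $p$-primary part of $W_s$.
\end{proof}

\section{Examples: large exponent and large local groups}\label{sec_ex}
The first example proves Theorem \ref{thm_torsion}(2). The second is a calculation with the complex of Theorem \ref{thm_groups}. For $e>1$, neither family is even.

\begin{example}
Let $n,e\geq2$, $h=\lfloor n/2\rfloor$ and $d=n-h+1$, so that $d>h$. Denote a basis of $\Z^n$ by $a_1,\dots,a_{h-1},b_1,\dots,b_{d-1},w$, and put
\[
a_0=w-a_1-\dots-a_{h-1},\qquad b_d=ew-b_1-\dots-b_{d-1}.
\]
Let $Q$ be the product of an $(h-1)$-simplex and a $d$-cube. Assign $a_0,\dots,a_{h-1}$ to the facets of the simplex, and $\pm b_j$ to the $j$-th pair of opposite facets of the cube. When $h=1$, we omit $a_0$. These vectors generate a complete fan, and $X$ is a bundle over $\C P^{h-1}$.

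The group $G_\sigma$ is $\Z/e$ if $\sigma$ contains one of $\pm b_j$ for every $j$, and is trivial otherwise. So the singular set $X_{\rm sing}$ has real dimension $2h-2$. Its complement is the smooth toric variety of a subcomplex $K'$, which contains all faces of $K$ with at most $h$ vertices. Since $2n-2h\geq2h$, Lefschetz duality gives
\[
H_{2n-2h}(X)\cong H_{2n-2h}(X,X_{\rm sing})\cong H^{2h}(X\setminus X_{\rm sing}).
\]
Apply Proposition \ref{prop_local} and \eqref{eq_elem} to $K'$, with $1$ in place of $e$. They show that the last group is computed by the Koszul complex of $K'$. Its summand of weight $h$ is the degree $2h$ part of $\SR/\mc J$, which is the same for $K$ and $K'$.

Let $y_i,z_j,z_j'$ be the variables of $a_i,b_j,-b_j$. The linear relations say that $u=z_j'-z_j$ is independent of $j$, and that $y_i=eu$ for all $i$; for $h=1$ the latter reads $eu=0$. Hence
\[
\SR/\mc J\cong\Z[u,z_1,\dots,z_d]\big/\big\langle e^hu^h,\ z_1(z_1+u),\dots,z_d(z_d+u)\big\rangle .
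\]
This ring is free over $\Z[u]/\langle e^hu^h\rangle$, so $u^h$ has order $e^h$. Therefore $H^{2n-2h+1}(X)$ contains an element of order $e^h$.
\end{example}

\begin{example}
Let $X(Q,\mu)$ be a toric manifold for which every first coordinate $\mu_{i1}$ is prime to $e$. For instance, $Q$ may be a cube with vectors $\pm\mathbf e_1$ and $\pm(\mathbf e_1+\mathbf e_j)$, $j\geq2$. Put
\[
\lambda_i=(\mu_{i1},e\mu_{i2},\dots,e\mu_{in}).
\]
Every vertex of $X=X(Q,\lambda)$ then has local group $(\Z/e)^{n-1}$.

Write $\ell_j=\sum_i\mu_{ij}x_i$ and $\nu_j=1+t_j+\dots+t_j^{e-1}$. We find that
\[
\mc S=\mc S_1\otimes\bigotimes_{j\geq2}\Z[t_j]/\langle t_j^e-1\rangle,\qquad \mc S_1=\SR[t_1]/\langle t_1^e-1,\ x_i(t_1-1)\rangle ,
\]
with $\theta_1=\ell_1$, and $\theta_j=\nu_j\ell_j$ for $j\geq2$. Consider the subcomplex of $\mc S\otimes\Lambda$ spanned over $\mc S_1\otimes\Lambda[\xi_1]$ by the products $\zeta_2\cdots\zeta_n$, where $\zeta_j\in\{\nu_j,\xi_j\}$. Its inclusion is a quasi-isomorphism, as we see by filtering by the degree in $x$. It is isomorphic to $\mc S_1\otimes\Lambda$ with the differential $(t_1-1)\xi_1+\sum_j\ell_j\partial_j$.

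The ideal $\mathfrak a=\langle t_1-1\rangle\subset\mc S_1$ is annihilated by every $x_i$. Multiplication by $t_1-1$ on $\mathfrak a$ is injective, with cokernel $\Z/e$. So the subcomplex $\mathfrak a\otimes\Lambda$ has cohomology $\Z/e\otimes\xi_1\Lambda[\xi_2,\dots,\xi_n]$. The quotient is the Koszul complex of $X(Q,\mu)$, whose cohomology is the free group $\SR/\langle\ell_1,\dots,\ell_n\rangle$. Polynomials of positive degree lift to cocycles, so the connecting map vanishes in positive degrees. Theorem \ref{thm_groups} gives
\[
H_{2n-k}(X)\cong H^k\big(X(Q,\mu)\big)\oplus(\Z/e)^{\binom{n-1}{k-1}}\qquad\text{for }k\geq2 .
\]
For $k=2,3$, this agrees with the formulas for $H^{2n-1}(X)$ and $H^{2n-2}(X)$ in \cite[Section 2]{KMZ}.
\end{example}

\end{document}
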